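\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Pp}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\e}{\varepsilon}
\newcommand{\Nmf}{\mathfrak N}
\newcommand{\Kmf}{\mathfrak K}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ec}{\mathcal E}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Invariant distributions of noisy heteroclinic networks in the vanishing noise limit: divergence and universality}
\author{Claude}
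\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the invariant distribution of a flow with an attracting heteroclinic network under nondegenerate white noise of magnitude $\e$. We show that it need not converge as $\e\downarrow0$, already for a trigonometric polynomial drift on the three-dimensional torus and a network of eight hyperbolic saddles with real eigenvalues. The weights of the saddles are explicit functions of an ergodic average of the tent map over $\log_2\log\e^{-1}$ steps. In higher dimensions, any orbit of any continuous piecewise affine map can be realized in this way. Consequently, every continuum in a cube occurs as a set of limit points of moments, and the existence of the limit is undecidable. In dimension four, we also obtain divergence on an open set of reflection-symmetric drifts.
\end{abstract}

\section{Introduction}

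A flow on a compact manifold usually has many invariant measures, while its perturbation by nondegenerate white noise of magnitude $\e$ has only one, $\mu_\e$. Finding the limit of $\mu_\e$ as $\e\downarrow 0$ is one of the oldest problems on random perturbations. The Freidlin--Wentzell theory~\cite{FW} identifies the attractors that carry the mass, and on a hyperbolic attractor the limit is the SRB measure~\cite{Kif74}.

If the attractor is a \emph{heteroclinic network}, i.e., a finite collection of saddles together with orbits joining them, large deviations do not determine how the mass is shared among the saddles. The approach to this question has been to solve the exit problem near one equilibrium precisely enough to iterate the answer along the network. Following \cite{Kif81} and the nonrigorous study~\cite{SH}, Bakhtin~\cite{Bak} described the passage through any fixed number of saddles. The local analysis was extended to planar resonances in~\cite{AB} and to a Jordan block, where logarithmic corrections appear, in~\cite{BPG}. Bakhtin, Chen, and Pajor-Gyulai~\cite{BCP} computed the polynomial rates of rare transitions in planar networks. They name the limit of $\mu_\e$ as a goal of this program and describe, informally, a hierarchical procedure for computing it; an abstract framework for such hierarchies is given in~\cite{KI}. They expect a similar picture in higher dimensions, especially when the unstable manifolds are one-dimensional.

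In this paper, we show that for general networks the limit does not exist, and that in high dimensions there is essentially no restriction on how it fails to exist. For an explicit family of trigonometric polynomial drifts $b_\beta$ on $\T^3$, and for $\beta$ in a set of Hausdorff dimension one, the mass near one of the saddles is
\begin{equation}\label{eq:intro}
\frac{2+8m_n}{31-8\beta+4m_n}+o(1),\qquad m_n=\frac1n\sum_{j=0}^{n-1}g^j(\beta),\qquad n=\lfloor\log_2\log\e^{-1}\rfloor,
\end{equation}
where $g(s)=\frac14-2|s|$ is the tent map. Thus $\mu_\e$ converges only if the ergodic averages of the \emph{parameter} do. In higher dimensions, $g$ can be replaced by any continuous piecewise affine map of a cube, for instance by one that runs a Turing machine. We are not aware of an earlier example of an analytic drift with fixed nondegenerate noise for which $\mu_\e$ diverges.

The mechanism is as follows. Write the distances from the process to the invariant hypersurfaces of the flow as powers of $\e$. One turn around the network transforms the exponents by a piecewise affine map, with a random error of order $1/\log\e^{-1}$. If some saddles have two unstable directions, this map can be expanding. It also has a flat piece, because distances smaller than $\e$ are forgotten. After visiting the flat piece, the exponents follow one specific orbit until the errors become macroscopic, which takes order $\log\log\e^{-1}$ turns. Then they fall into the flat piece again. Hence $\mu_\e$ averages over an initial segment of that orbit. This effect is invisible over any fixed number of turns.

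Several ingredients have a history. Piecewise linear dynamics in logarithmic coordinates near deterministic networks, including chaotic dynamics, appears in \cite{Cha,ADP}. Logarithmic variables with a floor, caused by migration, are used in~\cite{APB}. The computational power of piecewise affine maps and of flows with piecewise constant velocity is known from~\cite{Moo,KCG,AMP}. Hofbauer and Keller~\cite{HK} used one distinguished orbit to destroy the statistics of a quadratic map. Divergence and realization theorems in a similar spirit are known for lattice systems, at zero temperature~\cite{CH,GST} and at zero noise~\cite{MS}. Our four-dimensional example builds on the divergence of time averages near an attracting heteroclinic cycle~\cite{Gau,Tak}.

Section~\ref{sec:setting} contains the setting and the three main theorems. In Section~\ref{sec:main-proofs}, we derive the first two from a general formula for $\mu_\e$, which is proved in Section~\ref{sec:PL}. The third is proved in Section~\ref{sec:robust}.

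\section{Setting and main results}\label{sec:setting}

On the torus $\T^d=(\R/2\pi\Z)^d$, $d\ge2$, consider the It\^o equation
\begin{equation}\label{eq:SDE}
d\theta(t)=b(\theta(t))\,dt+\e\sigma(\theta(t))\,dW(t),
\end{equation}
where $W$ is a standard $d$-dimensional Brownian motion and $\sigma$ is an arbitrary $C^2$ function with values in invertible matrices. We denote the unique invariant distribution by $\mu_\e$. Convergence of measures is weak convergence, and $|\cdot|$ is the maximum norm. Our drifts have the form
\begin{equation}\label{eq:drift}
b_j(\theta)=-\sin\theta_j\,F_j(c),\qquad c=(\cos\theta_1,\dots,\cos\theta_d),\qquad F\in C^1([-1,1]^d;\R^d).
\end{equation}
They commute with the reflections $\theta_j\mapsto-\theta_j$, a standard setting in which heteroclinic connections are persistent. For each $\omega\in\{\pm1\}^d$, the point $O_\omega$ where $c=\omega$ is an equilibrium. Its linearization is diagonal, with eigenvalues $-\omega_jF_j(\omega)$.

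Let $\Nmf=\{\sin\theta_1\sin\theta_2=0\}$. We will use the following conditions.
\begin{enumerate}[(I)]
\item $c_2F_1(c)>0$ if $|c_2|=1$, and $c_1F_2(c)<0$ if $|c_1|=1$.
\item There is $A>0$ such that $c_1F_1(c)+Ac_2F_2(c)>0$ if $|c_1|\vee|c_2|=1$. The points whose orbits converge to $\Nmf$ are dense in $\T^d$.
\item For $j\ge3$, the function $F_j$ has no zeros on $\{|c_1|=|c_2|=1\}$ and takes both signs on this set.
\end{enumerate}
Under these conditions, $\Nmf$ is an attracting heteroclinic network. Indeed, the expression in (II) is the derivative of $-\log|\sin\theta_1|-A\log|\sin\theta_2|$ along the flow, so $\Nmf$ is asymptotically stable. On $\Nmf$, the pair $(c_1,c_2)$ rests at a corner of the square or moves from one corner to the next, by (I). Near a corner, the other coordinates are monotone by (III). So the points $O_\omega$ are hyperbolic saddles, every other orbit in $\Nmf$ joins two of them, and the graph of connections is strongly connected.

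We extend the tent map of $[-\frac14,\frac14]$ periodically and define a set of parameters:
\[
g(s)=\tfrac14-2\dist\left(s,\tfrac12\Z\right),\qquad
\Ec=\Big\{\beta\in(0,\tfrac14):\ \sup_{j\ge1}g^j(\beta)<\beta\Big\}\subset\left(\tfrac1{12},\tfrac14\right).
\]

\begin{theorem}\label{thm:3d}
There is a family $(b_\beta)_{0\le\beta\le1/4}$ of trigonometric polynomial vector fields on $\T^3$, affine in $\beta$ and satisfying {\rm(I)--(III)}, with the following properties. For every $\sigma$ and every $\beta\in\Ec$, the $\mu_\e$-measure of a small fixed ball around $(\pi,0,0)$ is given by~\eqref{eq:intro}, and $\mu_\e$ converges as $\e\downarrow0$ if and only if $m_n$ converges as $n\to\infty$. The set of $\beta\in\Ec$ for which $\mu_\e$ diverges has Hausdorff dimension one.
\end{theorem}

We call a map \emph{piecewise affine} if each of its components is a finite maximum of finite minima of affine functions. On a cube, every continuous map with finitely many affine pieces has this form~\cite{Ovc}.

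\begin{theorem}\label{thm:universal}
Let $G:[0,1]^k\to[0,1]^k$ be piecewise affine and let $y^*\in[0,1]^k$. There are integers $d,r$, a trigonometric polynomial vector field $b$ on $\T^d$ satisfying {\rm(I)--(III)}, and a trigonometric polynomial $\varphi:\T^d\to\R^k$ of degree one such that, for every $\sigma$,
\[
\int\varphi\,d\mu_\e=\frac1n\sum_{j=0}^{n-1}G^j(y^*)+o(1),\qquad n=\Big\lfloor\frac1r\log_2\log\e^{-1}\Big\rfloor,\qquad\e\downarrow0.
\]
If the orbit of $y^*$ is eventually constant, then $\mu_\e$ converges. If $G$ and $y^*$ are rational, then the coefficients of $b$ are rational and can be computed from them.
\end{theorem}

\begin{corollary}\label{cor}
{\rm(1)} Every nonempty compact connected subset of $[0,1]^k$ is the set of limit points of $\int\varphi\,d\mu_\e$, $\e\downarrow0$, for some $b$ and $\varphi$ of the type described in Theorem~\ref{thm:universal}.

{\rm(2)} Fix $\sigma=\mathrm{Id}$. No algorithm decides, given $d$ and a rational trigonometric polynomial vector field on $\T^d$ satisfying {\rm(I)--(III)}, whether $\mu_\e$ converges.
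\end{corollary}

\begin{theorem}\label{thm:robust}
Let $d=4$. For every $\sigma$, there is a nonempty open subset of $C^1([-1,1]^4;\R^4)$ such that $\mu_\e$ diverges for every $F$ in this subset.
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item In Theorems~\ref{thm:3d} and~\ref{thm:universal}, we obtain the weights of all the saddles, see~\eqref{eq:general}. Up to $o(1)$, they do not depend on $\sigma$.
\item The divergence is not caused by resonances, see Remark~\ref{rem:resonance}. No linearizing conjugacy is used in the proofs.
\item The open set in Theorem~\ref{thm:robust} contains polynomials. Its elements satisfy (I) and (II) but not (III): the attractor contains an orbit that accumulates on a heteroclinic cycle.
\item Our networks contain saddles with several unstable directions. We make no claim about planar networks or networks in which all unstable manifolds are one-dimensional.
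\end{enumerate}

\section{Proofs of Theorems~\ref{thm:3d} and~\ref{thm:universal}}\label{sec:main-proofs}

We first express $\mu_\e$ through a piecewise linear system and then design systems with the required return maps.

In the variables $u_j=\artanh c_j$, the unperturbed equation is $\dot u=F(\tanh u)$. Near $O_\omega$, the velocity is close to $v(\omega)=F(\omega)$, and the noise prevents $|u_j|$ from growing much beyond $\log\e^{-1}$. This suggests the following semiflow $\Phi^t$ for $z=u/\log\e^{-1}$. Split $Q=\{z\in[-1,1]^d:(z_1,z_2)\ne0\}$ into
\[
Q_1=\{z_1<0\le z_2\},\quad Q_2=\{z_1\ge0,\,z_2>0\},\quad Q_3=\{z_2\le0<z_1\},\quad Q_4=\{z_1\le0,\,z_2<0\},
\]
and set $(\omega_1,\omega_2)=(-,+),(+,+),(+,-),(-,-)$ on these sets, respectively. For $j\ge3$, set $\omega_j=\sgn z_j$, with $\sgn0=1$. The point $z$ moves with velocity $v(\omega)$, except that a coordinate equal to $\pm1$ stays there while its velocity points outward.

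By (I) and (III), each component of the velocity has a constant sign on each $Q_i$. So the motion is well defined and visits $Q_1,\dots,Q_4$ cyclically. We call each visit a \emph{phase}. By (II), $|z_1|+A|z_2|$ can decrease only if $|z_1|\vee|z_2|=1$, so phases do not accumulate.

Let $T(z)$ be the first time at which the orbit of $z$ enters $Q_1$ after having visited $Q_3$. Let $\Psi z=\Phi^{T(z)}z$, and let $T_\omega(z)$ be the time spent with sign vector $\omega$ before $T(z)$. We write $e_1$ for the first basis vector. The next theorem is proved in Section~\ref{sec:PL}.

\begin{theorem}\label{thm:general}
Assume {\rm(I)--(III)}. Let $\beta\in\Ec$, let $r\ge1$ be an integer, and put $f=\beta\wedge g^r$. Suppose that there are a compact set $\Kmf\subset\{z\in Q:z_1=-1,\ z_2=0\}$, a point $x^*\in\Kmf$, an affine function $s:\R^d\to\R$ with $s(x^*)=\beta$, and constants $k_0,C$ such that:
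\begin{enumerate}[\rm(a)]
\item $\Psi$ maps a neighborhood of $\Kmf$ in $Q$ into $\Kmf$, and $\Psi^{k_0}z\in\Kmf$ whenever $|z_1|\vee|z_2|\ge\frac12$;
\item $s(\Psi x)=f(s(x))$ and $|\Psi x-x^*|\le C(\beta-f(s(x)))$ for $x\in\Kmf$;
\item $|\Psi^jx-\Psi^jx'|\le C2^{rj}|x-x'|$ for $x,x'\in\Kmf$ and $j\ge0$;
\item $|s(\Psi(x+te_1))-s(\Psi x)|\ge (t/C)\wedge(\beta-f(s(x)))$ for $x\in\Kmf$ and $0\le t\le1/C$.
\end{enumerate}
Then, for every continuous $\varphi$, with $n=\lfloor r^{-1}\log_2\log\e^{-1}\rfloor$,
\begin{equation}\label{eq:general}
\int\varphi\,d\mu_\e=\frac{\sum_{j=0}^{n-1}\sum_\omega T_\omega(\Psi^jx^*)\varphi(O_\omega)}{\sum_{j=0}^{n-1}T(\Psi^jx^*)}+o(1),\qquad\e\downarrow0.
\end{equation}
\end{theorem}

The following lemma allows us to specify only the velocities.

\begin{lemma}\label{lem:interpolation}
Let $v:\{\pm1\}^d\to\R^d$ satisfy $\omega_2v_1>0$, $\omega_1v_2<0$, and $\omega_1v_1+A\omega_2v_2>0$ for some $A>0$. For $j\ge3$, let $v_j$ be nonzero, with sign given by a nonconstant function of $(\omega_1,\omega_2)$. Let $\tilde v$ be the multi-affine extension of $v$ to $[-1,1]^d$, and define
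\begin{equation}\label{eq:interpolation}
F_1=c_2^2\tilde v_1+\Lambda(1-c_2^2)c_1,\qquad F_2=c_1^2\tilde v_2+\Lambda(1-c_1^2)c_2,\qquad F_j=\tilde v_j,\quad j\ge3.
\end{equation}
For all large $\Lambda$, this $F$ extends $v$ and satisfies {\rm(I)--(III)}, and there is $\gamma>0$ such that
\begin{equation}\label{eq:global-Lyapunov}
c_1F_1+Ac_2F_2\ge\gamma(c_1^2+c_2^2)\quad\text{on }[-1,1]^d.
\end{equation}
\end{lemma}

\begin{proof}
On each face of the cube, $\tilde v$ is a convex combination of its values at the vertices of that face. This gives (I) and (III). The left side of~\eqref{eq:global-Lyapunov} equals
\[
\big[c_1c_2^2\tilde v_1+Ac_2c_1^2\tilde v_2\big]+\Lambda\big[c_1^2(1-c_2^2)+Ac_2^2(1-c_1^2)\big].
\]
The first bracket is $O(c_1^2+c_2^2)$ and is positive near $\{|c_1|=|c_2|=1\}$. The second is nonnegative, and away from that set it dominates a multiple of $c_1^2+c_2^2$. This proves~\eqref{eq:global-Lyapunov}. Hence every orbit with $(c_1,c_2)\ne0$ converges to $\Nmf$, and (II) follows.
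\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3d}]
Let $\nu=\frac{13}8-\frac32\beta$, and take the velocities
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
&Q_1&Q_2&Q_3&Q_4\\\hline
v_1&1&3&-1&-3\\
v_2&1-\beta+\frac14\omega_3&-1&-3&1\\
v_3&-\frac14&-1&\frac12(3+\omega_3)\nu&\beta-1
\end{array}
\]
Lemma~\ref{lem:interpolation} applies with $A=\frac52$. By compactness, one $\Lambda$ serves all $\beta\in[0,\frac14]$. This defines $b_\beta$.

Fix $\beta\in\Ec$ and set $r=1$, $s(z)=z_3$, $\Kmf=\{(-1,0,x):|x|\le\beta\}$, $x^*=(-1,0,\beta)$. We follow the orbit of $(-1+t,0,x)$ for $|x|\le\beta$ and small $t\ge0$, writing $x^\pm$ for positive and negative parts.

The first phase lasts $1-t$, and $z_3$ is positive for time $4x^+$. At its end,
\[
z_2=(\tfrac34-\beta)(1-t)+2x^+\in(\tfrac13,1),\qquad z_3=x-\tfrac14(1-t).
\]
This value of $z_2$ is the duration of the second phase, which therefore ends with $z_1=1$ and
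\[
z_3=-|x|-(1-\beta)(1-t)\in[-1,0).
\]
The last two phases have duration $1$. In the third, $z_3$ grows at speed $\nu>1$ while negative and at speed $2\nu$ afterwards, so it is replaced by $1\wedge2(\nu+z_3)$. The fourth subtracts $1-\beta$. Thus
\begin{equation}\label{eq:return-3d}
\Psi(-1+t,0,x)=\big(-1,\ 0,\ \beta\wedge(g(x)+2(1-\beta)t)\big).
\end{equation}
This gives (b), (c), and (d).

To check (a), note that from one phase to the next the duration is multiplied by at least $\frac12,3,3,3$ in turn, up to truncation at $1$. So, for an orbit starting near $\Kmf$, the phases in $Q_3$ and $Q_4$ have duration $1$. If $|z_1|\vee|z_2|\ge\frac12$, the same holds after a bounded number of turns. These two phases end with $(z_1,z_2)=(-1,0)$ and map all values $z_3\in[-1,1]$ into $[\frac14-2\beta,\beta]\subset[-\beta,\beta]$.

Since $\beta\in\Ec$, we have $\Psi^jx^*=(-1,0,x_j)$ with $x_j=g^j(\beta)$. At this point,
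\[
T=\tfrac{15}4-\beta+2x_j^+,\quad T_{-++}=4x_j^+,\quad T_{+++}=0,\quad T_{+--}=\frac{1-\beta+|x_j|}{\nu},\quad T_{---}=\frac{x_{j+1}^-}{1-\beta},
\]
and the other four times are the remainders of the corresponding phases. Averaging the identity $x_{j+1}=\frac14-2|x_j|$ over $j<n$, we find that the averages of $x_j^+$ and $x_j^-$ are $\frac1{16}+\frac14m_n$ and $\frac1{16}-\frac34m_n$, up to $O(1/n)$. So all the weights in~\eqref{eq:general} are continuous functions of $m_n$ up to $o(1)$, and that of $O_{-++}=(\pi,0,0)$ is~\eqref{eq:intro}. The latter is strictly increasing in $m_n$, and $n$ takes all large integer values as $\e\downarrow0$. The convergence criterion follows.

For the last claim, code the orbits of $g$ in $[-\frac14,\frac14]$ by their signs. Cylinders correspond to dyadic intervals. For $N\ge2$, let $J_N$ be the compact invariant set coded by sequences without $N$ consecutive minuses. Then $\max J_N<\frac14$, and $\dim J_N\to1$ as $N\to\infty$. By~\cite{BS}, on a mixing subshift of finite type, the Birkhoff averages of a H\"older function not cohomologous to a constant diverge on a set of full Hausdorff dimension. This applies to the identity function on $J_N$, because the periodic orbits $\{\frac1{12}\}$ and $\{-\frac1{20},\frac3{20}\}$ have different means.

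Now fix a large $k$. For $y\in J_N$, the point $\beta=\frac14-2^{-k}(y+\frac14)$ satisfies $\beta>\max J_N$, $g^j(\beta)\le0$ for $0<j<k$, and $g^k(\beta)=y$. So $\beta\in\Ec$, and its averages diverge whenever those of $y$ do. Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{remark}\label{rem:resonance}\rm
Fix $\beta\in\Ec$ and take $(w,w',\rho)$ close to $(\frac14,1,3)$. Replace the first column of the table by $(1,(1-\beta+w\omega_3)/w',-w)$, the value of $v_3$ on $Q_2$ by $-w'$, and the entries $\pm3$ by $\pm\rho$. The same computation gives~\eqref{eq:return-3d} and the same convergence criterion. If $m_n$ diverges, then $\beta$ is irrational, and for almost all $(w,w',\rho)$ the eigenvalues at each saddle are rationally independent.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We first attach a timer to $G$. Let $\beta=\frac16$, whose orbit under $g$ is $\frac16,-\frac1{12},\frac1{12},\frac1{12},\dots$. Choose $r\ge2$ such that $2^r$ exceeds the Lipschitz constant of $G$, and let $f=\beta\wedge g^r$. Extend $G$ to $\R^k$ by composing it with the coordinatewise projection onto the cube. Consider the map
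\begin{equation}\label{eq:timer}
(s,y)\mapsto\Big(f(s),\ \operatorname{med}\big\{y^*-12(\beta-f(s)),\ G(y),\ y^*+12(\beta-f(s))\big\}\Big),
\end{equation}
where the median and the additions are coordinatewise. It takes values in $[-\frac14,\frac14]\times[0,1]^k$. For $j\ge1$, its $j$th iterate sends $(\beta,y^*)$ to $(\frac1{12},G^j(y^*))$. Since the map is triangular, this iterate has Lipschitz constant $O(2^{rj})$.

In the variables $x_0=s+\frac12$ and $x_i=\frac12y_i+\frac14$, the map~\eqref{eq:timer} becomes $\hat G:[0,1]^{k+1}\to[\frac14,\frac34]^{k+1}$. Write
\[
\hat G_i(x)=\max_{S\in\mathcal S_i}\min_{j\in S}\ell_j(x),\qquad i=0,\dots,k,
\]
where $\ell_1,\dots,\ell_p$ are affine. Choose a rational $w\in(0,\frac14]$ such that $w|\ell_j|<\frac14$ on the cube.

Let $d=k+p+3$ and $z=(z_1,z_2,X_0,\dots,X_k,Y_1,\dots,Y_p)$. The quantities
\[
J=(\mathbf 1_{X_i\ge0})_{i=0}^k,\qquad I_i=\max_{S\in\mathcal S_i}\min_{j\in S}\mathbf 1_{Y_j\ge0}
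\]
are functions of $\omega$. Apply Lemma~\ref{lem:interpolation}, with $A=1$, to the velocities
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
&Q_1&Q_2&Q_3&Q_4\\\hline
z_1&1&3&-1&-3\\
z_2&3&-1&-3&1\\
X_i&-w&-3&\frac12(1+I_i)&\frac14\\
Y_j&\frac12+w\ell_j(J)&\frac34&-\frac12&-3
\end{array}
\]
Here $\Lambda$ can be taken to be an absolute integer, so the construction is effective.

Start with $(z_1,z_2)=(-1,0)$, all $Y_j=-1$, and $X=wx$, where $x\in[0,1]^{k+1}$. Every phase has duration $1$. During the first, $\int J\,dt=x$, so $Y_j$ ends at $-\frac12+w\ell_j(x)$. The second ends with $X_i=-1$ and $Y_j=\frac14+w\ell_j(x)$. In the third, $Y_j$ is nonnegative on an initial interval of length $\frac12+2w\ell_j(x)$. Hence $\int I_i\,dt=\frac12+2w\hat G_i(x)$, and $X_i$ ends at $-\frac14+w\hat G_i(x)<0$. The fourth phase ends with
\[
X=w\hat G(x),\qquad Y_1=\dots=Y_p=-1.
\]
If $X/w$ is initially outside the cube, the same holds with $x$ replaced by its projection.

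Let $\Kmf$ be the set where $(z_1,z_2)=(-1,0)$, all $Y_j=-1$, and $X/w\in[\frac18,\frac78]^{k+1}$. Let $s(z)=X_0/w-\frac12$, and let $x^*$ correspond to $(\beta,y^*)$. Conditions (b) and (c) follow from~\eqref{eq:timer}.

If $|z_1|\vee|z_2|\ge\frac12$, all phases after the first two have duration $1$, and each such phase in $Q_4$ ends with $z_1=Y_j=-1$. Together with the computation above and the continuity of the final value of $X$ near $\Kmf$, this gives (a). For (d), adding $te_1$ shortens the first phase by $t$. For small $t$, this lowers each $Y_j$ by $t(\frac12+w\ell_j(0))\ge t/4$. So it lowers the final value of $X_0$ by at least $t/4$.

Thus Theorem~\ref{thm:general} applies. On $\Kmf$ we have $T=4$, and $X_i$ is positive for time $x_i+4w\hat G_i(x)$ during a turn. If $\vartheta_i$ is the angle corresponding to $X_i$, $1\le i\le k$, then~\eqref{eq:general} gives
\[
\int\cos\vartheta_i\,d\mu_\e=-1+\frac{1+4w}2\Big(\frac14+\frac1{2n}\sum_{j=0}^{n-1}(G^j(y^*))_i\Big)+o(1).
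\]
Solving for the average defines $\varphi_i$. If $G^j(y^*)$ is eventually constant, so is $\Psi^jx^*$, and~\eqref{eq:general} shows that $\mu_\e$ converges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) By connectedness, the given set is the set of limit points of a sequence $(p_i)$ in it with $|p_{i+1}-p_i|\to0$. Concatenate blocks of elements of $\{0,1\}^k$ so that the sum of the first $l$ terms of the $i$th block is within distance $1$ of $lp_i$. If the lengths of the blocks grow fast enough, the Ces\`aro means of the resulting sequence $(a_j)_{j\ge0}$ have the same limit points as $(p_i)$.

On the ternary Cantor set, the shift and the function giving half of the first digit extend to piecewise affine maps $S,D:[0,1]\to[0,1]$. Let them act coordinatewise, and apply Theorem~\ref{thm:universal} to $G(y,y')=(S(y),D(y))$ and $y^*=(\sum_j2a_j3^{-j-1},0)$. The last $k$ components of $\varphi$ have the required property.

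(2) Given a Turing machine, build a second one that works in stages. In stage $i$, it simulates $i$ steps of the first machine and freezes if that machine has halted. Otherwise, it counts to $2^{i^2}$ and begins the next stage. It keeps the parity of $i$ in its internal state. If it never freezes, the time averages of this parity diverge.

Following~\cite{Moo,KCG}, encode a configuration by a point of $[0,1]^4$: a rational label of the state, the parity, and the two halves of the binary tape, read as ternary numbers with digits $0,2$. One step acts by a rational affine map $A_B$ on each of finitely many disjoint closed rational boxes $B$. For large $N$, the coordinatewise expression $\max_B(A_B-N\dist(\cdot,B))$, truncated to $[0,1]$, is a piecewise affine extension. For the corresponding field in Theorem~\ref{thm:universal}, $\mu_\e$ converges exactly when the first machine halts.
\end{proof}

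\section{The piecewise linear approximation}\label{sec:PL}

This section contains the proof of Theorem~\ref{thm:general}. The main estimate says that, in logarithmic coordinates, the error accumulated during one turn is bounded in the mean. We then use it to determine when the process leaves the orbit of $x^*$. Throughout, $\e$ is small, and $C$ denotes constants independent of $\e$ and of the initial condition.

\subsection{Logarithmic coordinates}

By (I) and (III), there are $\kappa\in(0,1)$ and $R>0$ such that
\begin{itemize}
\item $|F_2|\ge2\kappa$ if $|c_1|\ge\tanh R$, and $|F_1|\ge2\kappa$ if $|c_2|\ge\tanh R$;
\item $|F_j|\ge2\kappa$ for all $j$ if $|c_1|\wedge|c_2|\ge\tanh R$.
\end{itemize}
Fix $K$ with $K^2\ge8\kappa^{-1}\max_{j,\theta}(\sigma\sigma^T)_{jj}(\theta)$, and put
\[
q=\sqrt{1+K^2\e^2},\qquad U_j=\artanh\frac{\cos\theta_j}q,\qquad L=\artanh\frac1q=\log\e^{-1}+O(1).
\]
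Thus $U$ takes values in $[-L,L]^d$.

We first consider one coordinate and omit its index. It solves $d\theta=-\alpha\sin\theta\,dt+\e\,dM$, where $\alpha$ is a bounded adapted process, $d\langle M\rangle=a\,dt$, and $a$ lies between two positive constants. It\^o's formula gives
\begin{equation}\label{eq:U}
dU=\Big[q(1-\chi)\alpha-\frac{qa\cos\theta}{2K^2}\chi(2\chi-1)\Big]dt+dN,\qquad d\langle N\rangle=\frac{q^2a}{K^2}\chi(1-\chi)\,dt,
\end{equation}
where
\[
\chi=\frac{K^2\e^2}{\sin^2\theta+K^2\e^2}=\frac{\cosh^2U}{\cosh^2L}\le4e^{-2(L-|U|)}.
\]
The coefficients in~\eqref{eq:U} are bounded. Since $q-1\le\chi$, the drift is $\alpha+O(\chi)$. Moreover, there is $\kappa_1>0$ such that
\begin{equation}\label{eq:positive-drift}
\text{the drift of $U$ is at least $\kappa_1$ whenever $\alpha\ge\kappa$ and $U\le L-1$.}
\end{equation}
Indeed, if $\chi\le\frac34$, the drift is at least $\kappa/8$ by the choice of $K$. If $\chi>\frac34$, then $|U|>L-1$, so $U<1-L$ and $\cos\theta\le-\frac12$. In this case the second term in the bracket is bounded below by a positive constant.

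Let us introduce
\[
V(t)=U(0)+\int_0^t(\alpha\vee\kappa)\,dt',\qquad B(t)=\int_0^t\mathbf 1_{\alpha<\kappa}\,dt',\qquad\zeta=\inf\{t:U(t)\ge L-1\}.
\]

\begin{lemma}\label{lem:one}
Fix $T_0>0$. For every stopping time $\tau\le T_0L$ and every deterministic $t\le T_0L$,
\begin{align}
\E\sup_{[0,\tau\wedge\zeta]}|U-V|+\E\int_0^\tau|\cos\theta-\sgn V|\,dt'&\le C(1+\E B(\tau)),\label{eq:one-a}\\
\E|U(t)-V(t)\wedge L|&\le C(1+\E B(t)).\label{eq:one-b}
\end{align}
\end{lemma}

\begin{proof}
For a small $\gamma\in(0,1)$, define $\psi$ on $[-L,L]$ by $\psi(0)=0$ and
\[
\psi'(u)=e^{-\gamma(L-u)}+e^{-\gamma(L+u)}+\frac1{\cosh\gamma u}.
\]
The functions $\psi,\psi'$ are bounded uniformly in $L$, and $|\psi''|\le\gamma\psi'$. By~\eqref{eq:positive-drift}, before time $\zeta$ the drift of $\psi(U)$ is at least $\frac12\kappa_1\psi'(U)-C\mathbf 1_{\alpha<\kappa}$. Therefore
\[
\E\int_0^{\tau\wedge\zeta}\psi'(U)\,dt'\le C(1+\E B(\tau)).
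\]
Both $\chi$ and $|\cos\theta-\sgn U|$ are at most $4\psi'(U)$. Put $\Delta=\sup_{[0,\tau\wedge\zeta]}|U-V|$. By~\eqref{eq:U} and Doob's inequality,
\begin{equation}\label{eq:before}
\E\Delta+\E\int_0^{\tau\wedge\zeta}|\cos\theta-\sgn U|\,dt'\le C(1+\E B(\tau)).
\end{equation}

After time $\zeta$, consider $Y=\exp(\gamma(L-U)-C_1B)$ with a large $C_1$. Its drift is at most $C-Y/C$. This follows from the size of $C_1$ if $\alpha<\kappa$, from $Y\le e$ if $U>L-1$, and from~\eqref{eq:positive-drift} otherwise. Since $Y(\zeta)\le e$, we obtain, for all deterministic $t'$,
\begin{equation}\label{eq:after}
\E[Y(t');\,\zeta\le t']\le C,\qquad L-U(t')\le C(Y(t')+B(t')).
\end{equation}
Considering $U\ge L/2$ and $U<L/2$ separately, we see that $1-\cos\theta\le2e^{-L}+4(L-U)/L$. Integrating~\eqref{eq:after} over $t'\le T_0L$ then gives
\[
\E\int_{\tau\wedge\zeta}^\tau(1-\cos\theta)\,dt'\le C(1+\E B(\tau)).
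\]
For $t'\le\tau$, the signs of $V(t')$ and $U(t'\wedge\zeta)$ can differ only if $|V(t')|\le\Delta$. Since $\dot V\ge\kappa$, this takes time at most $2\Delta/\kappa$. This proves~\eqref{eq:one-a}.

For~\eqref{eq:one-b}, take $\tau=t$. On $\{t<\zeta\}$ the difference is at most $\Delta$. On $\{t\ge\zeta\}$ we have $V(t)\ge L-1-\Delta$, so it is at most $L-U(t)+1+\Delta$. Now use~\eqref{eq:before} and~\eqref{eq:after}.
\end{proof}

\subsection{Following the semiflow}

\begin{lemma}\label{lem:deterministic}
Let $\bar v:\{\pm1\}^d\to[\kappa,\infty)^d$ and $\dot y=\bar v(\sgn y)$. If $V$ is an absolutely continuous path with $\dot V_j\ge\kappa$ for all $j$, then, with $C$ independent of $\tau$,
\[
\sup_{[0,\tau]}|V-y|\le C\Big(|V(0)-y(0)|+\int_0^\tau|\dot V-\bar v(\sgn V)|\,dt\Big).
\]
\end{lemma}

\begin{proof}
Let $p$ be the expression in parentheses and $D=|V-y|$. The set where $\sgn V_j\ne\sgn y_j$, if nonempty, is an interval. If it begins at $t_j$, its length is at most $D(t_j)/\kappa$. Hence $D(t)\le p+C\sum_{j:\,t_j<t}D(t_j)$. Apply this at the times $t_j$ in increasing order; there are at most $d$ of them.
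\end{proof}

\begin{proposition}\label{prop:tracking}
Assume {\rm(I)--(III)}. If the orbit of $z\in Q$ goes through at most $m$ phases by time $t$, then, for any deterministic initial condition,
\begin{equation}\label{eq:tracking}
\E|U(tL)-L\Phi^tz|\le C_m\big(1+|U(0)-Lz|\big).
\end{equation}
The same holds, with $\eta L$ added in the parentheses, if adapted terms bounded by $\eta\le\kappa$ are added to the $F_j$ and the coordinates are driven by any martingales $\e M_j$ whose rates $d\langle M_j\rangle/dt$ obey the same bounds.
\end{proposition}

\begin{proof}
By conditioning at the deterministic times when the orbit of $z$ changes phase, it suffices to treat one phase. Then $t\le1/\kappa$. Using the reflections $\theta_j\mapsto\pi-\theta_j$ and exchanging the first two indices if necessary, we may assume that $z\in Q_1$ and that all velocities on $Q_1$ are positive.

Put $D=1+|U(0)-Lz|+\eta L$, and let $V_j,B_j$ be the processes of Lemma~\ref{lem:one} for the $j$th coordinate. Let $\bar v=v\vee\kappa$, and let $y$ solve $\dot y=\bar v(\sgn y)$, $y(0)=Lz$. Then, coordinatewise,
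\[
L\Phi^tz=y(tL)\wedge L,\qquad y_1(tL)\le0.
\]
Since $F\vee\kappa$ is Lipschitz, $|\dot V-\bar v(\sgn V)|\le C|c-\sgn V|+\eta$. By~\eqref{eq:one-a} and Lemma~\ref{lem:deterministic}, for any stopping time $\tau\le tL$,
\begin{equation}\label{eq:V-y}
\E\sup_{[0,\tau]}|V-y|\le C\Big(D+\sum_j\E B_j(\tau)\Big).
\end{equation}

It remains to estimate $B_j$. Let $\tau=tL\wedge\inf\{t':U_1(t')\ge-R\}$. Then $B_2(\tau)=0$, and $V_2$ is negative for time at most $D/\kappa$. So~\eqref{eq:one-a} gives $\E\int_0^\tau(1-c_2)\,dt'\le CD$. This bounds the expected time before $\tau$ at which $U_2<R$. At all other times before $\tau$, every velocity is at least $\kappa$. Hence $\E B_j(\tau)\le CD$ for all $j$.

On $\{\tau<tL\}$, we have $U_1(\tau)\ge-R$ and $y_1(\tau)\le-\kappa(tL-\tau)$. Thus
\[
\kappa(tL-\tau)\le R+|U_1(\tau)-V_1(\tau)|+|V_1(\tau)-y_1(\tau)|.
\]
For the first coordinate, $\tau\le\zeta$. So~\eqref{eq:one-a} and~\eqref{eq:V-y} give $\E(tL-\tau)\le CD$, and therefore $\E B_j(tL)\le CD$. Applying~\eqref{eq:V-y} and~\eqref{eq:one-b} at time $tL$ finishes the proof.
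\end{proof}

\begin{lemma}\label{lem:regularity}
On $\{z\in Q:z_1\le-\frac12\}$, the functions $T$, $T_\omega$, $\Psi$ are Lipschitz, and $T$ is bounded below by some $T_{\min}>0$. For continuous $\varphi$, if $U(0)=Lz$, then, uniformly in $z\in Q$,
\begin{equation}\label{eq:occupation}
\E\Big|\frac1L\int_0^{LT(z)}\varphi(\theta(t))\,dt-\sum_\omega T_\omega(z)\varphi(O_\omega)\Big|\to0,\qquad\e\downarrow0.
\end{equation}
\end{lemma}

\begin{proof}
Start with $U(0)=Lz'$, apply~\eqref{eq:tracking} to both $z$ and $z'$, and let $\e\downarrow0$. We obtain $|\Phi^tz-\Phi^tz'|\le C_m|z-z'|$. The interval $[0,T(z))$ contains at most five phases. If $z_1\le-\frac12$, their durations are bounded below from the phase in $Q_1$ onward. Within a phase, each coordinate is monotone and has speed at least $\kappa$ away from $\pm1$. Hence $T(z)-T(z')$, and the time during which the sign vectors of the two orbits differ, are $O(|z-z'|)$. This gives the first claim.

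For the same reason, the orbit spends time $O(h)$ in $\{\min_j|z_j|\le h\}$. At any other time $t$, \eqref{eq:tracking} shows that the distance from $\theta(tL)$ to the corresponding saddle tends to zero in probability, uniformly in $z$ and $t$. Letting $h\downarrow0$ gives~\eqref{eq:occupation}.
\end{proof}

\subsection{Reaching the network and leaving an orbit}

Let $t_*=\inf\{t:|U_1(t)|\vee|U_2(t)|\ge L/2\}$.

\begin{lemma}\label{lem:start}
Assume {\rm(II)}, and let $\gamma_0$ be the minimum of $c_1F_1+Ac_2F_2$ on $\{|c_1|\vee|c_2|=1\}$. If $\theta(0)$ has distribution $\mu_\e$, then $\Pp\{t_*\le(1+A)L/\gamma_0\}\to1$.
\end{lemma}

\begin{proof}
For large $h$, the time-one map of the flow sends the closure of
\[
\Nmf_h=\{|\sin\theta_1|\,|\sin\theta_2|^A<e^{-h}\}
\]
into $\Nmf_h$. We use the large deviation bounds on finite time intervals, which are uniform in the initial point~\cite{FW}. The upper bound gives $a>0$ such that $\Pp\{\theta(1)\notin\Nmf_h\}\le e^{-a/\e^2}$ for all initial points in $\Nmf_h$.

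Choose a finite subset of the basin of $\Nmf$ so dense that it can be reached from any point in unit time with action less than $a/4$. Continuing these paths along the flow and using the lower bound, we find an integer $T_1$ such that $\Pp\{\theta(T_1)\in\Nmf_h\}\ge e^{-a/(2\e^2)}$ for all initial points. For the stationary process,
\[
\mu_\e(\Nmf_h^c)e^{-a/(2\e^2)}\le\Pp\{\theta(0)\notin\Nmf_h,\ \theta(T_1)\in\Nmf_h\}=\Pp\{\theta(0)\in\Nmf_h,\ \theta(T_1)\notin\Nmf_h\}\le T_1e^{-a/\e^2}.
\]
So $\mu_\e(\Nmf_h)\to1$ for all large $h$, and $H=\log\cosh U_1+A\log\cosh U_2$ satisfies $H(0)\to\infty$ in probability.

Before $t_*$, we have $\chi=O(\e)$ for the first two coordinates. Hence the drift of $H$ is at least $2\gamma_0/3$ while $H$ is large, and its martingale part is $o(1)$ in probability over times $O(L)$. Since $H\le(1+A)L/2$ before $t_*$, the claim follows.
\end{proof}

Proposition~\ref{prop:tracking} bounds the errors only from above. To leave an unstable orbit, we also need to produce an error of a prescribed size. It is essential that the accuracy does not depend on that size.

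\begin{lemma}\label{lem:kick}
For every $D_0$, there is $D_1$ with the following property. For every $\bar h$, there is $p>0$ such that, for small $\e$, if $z_1=-1$, $|U(0)-Lz|\le D_0$, and $h\in[0,\bar h]$, then
\[
\Pp\{|U(1)-Lz-he_1|\le D_1\}\ge p.
\]
\end{lemma}

\begin{proof}
Let $\xi=\theta_1-\pi$, lifted to $\R$ so that $|\xi(0)|\le\pi$. For $|\xi|\le1$,
\begin{equation}\label{eq:near-floor}
U_1+L=\log(1+|\xi|/\e)+O(1).
\end{equation}
In particular, $|\xi(0)|\le C\e$. In this proof, $C$ may depend on $D_0$ but not on $\bar h$.

Let $\tilde\Pp$ be the law obtained by adding the drift $\e e^he_1$ to~\eqref{eq:SDE} on $[0,1]$. Under $\tilde\Pp$, we have $d\xi=\lambda(t)\xi\,dt+\e e^hdt+\e\,d\tilde M$, where $\lambda=F_1\sin\xi/\xi$ is bounded. With $I(t)=\int_0^t\lambda$,
\[
\frac{\xi(1)}\e=e^{I(1)}\Big(\frac{\xi(0)}\e+e^h\int_0^1e^{-I}dt+\int_0^1e^{-I}d\tilde M\Big).
\]
So $e^h/C\le1+|\xi(1)|/\e\le Ce^h$ with $\tilde\Pp$-probability at least $\frac34$. The other coordinates still obey~\eqref{eq:U}, so they all move by at most $C$ with $\tilde\Pp$-probability at least $\frac34$. By~\eqref{eq:near-floor}, the required event has $\tilde\Pp$-probability at least $\frac12$ for a suitable $D_1$. Girsanov's theorem gives $\E(d\tilde\Pp/d\Pp)^2\le\exp(Ce^{2\bar h})$, and the Cauchy--Schwarz inequality completes the proof.
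\end{proof}

\subsection{The invariant distribution}

We now work under the assumptions of Theorem~\ref{thm:general}, with $\theta(0)$ distributed according to $\mu_\e$. We observe the process once per turn, at times predicted by the semiflow.

Let $x_0=\Psi^{k_0}(U(t_*)/L)\in\Kmf$. Let $(t_0-t_*)/L$ be the time that the semiflow needs for these $k_0$ returns. Recursively, set
\[
z_k=U(t_k)/L,\qquad x_{k+1}=\Psi z_k,\qquad t_{k+1}=t_k+LT(z_k),\qquad\xi_k=L|z_k-x_k|.
\]
In this subsection, subscripts of $x$ and $z$ count turns. By ellipticity, $z_k\in Q$ almost surely. Let $(\Fc_t)$ be the filtration of the process, $\Gc_0=\Fc_{t_*}$, and $\Gc_{k+1}=\Fc_{t_k}$. Then $x_k$ and $t_k$ are $\Gc_k$-measurable. Proposition~\ref{prop:tracking} and the strong Markov property give
\begin{equation}\label{eq:errors}
\E(\xi_k\mid\Gc_k)\le C.
\end{equation}

Fix a large integer $M$ and a small $\delta>0$. By~\eqref{eq:errors}, the event $\Omega_\e=\{\xi_k\le n^2\text{ for all }k\le3Mn\}$ has probability tending to one. On this event, (a) and Lemma~\ref{lem:regularity} imply
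\begin{equation}\label{eq:pseudo-orbit}
x_k\in\Kmf,\qquad|x_{k+1}-\Psi x_k|\le C\xi_k/L,\qquad k\le3Mn.
\end{equation}
Call $k$ a \emph{reset} if $f(s(x_k))\ge\beta-n/L$. The next two lemmas show that resets are about $n$ turns apart. We will use that $2^{rn}/L$ lies between two positive constants.

\begin{lemma}\label{lem:lower}
On $\Omega_\e$, if $k\le Mn$ is a reset, then $|z_{k+1+j}-\Psi^jx^*|\le Cn^22^{-r\delta n}$ for $0\le j\le(1-\delta)n$. For small $\e$, none of these indices $k+1+j$ is a reset.
\end{lemma}

\begin{proof}
By (b) and~\eqref{eq:pseudo-orbit}, $|x_{k+1}-x^*|\le Cn^2/L$. Telescoping and using (c), we get $|x_{k+1+j}-\Psi^jx^*|\le C2^{rj}n^2/L$. This gives the estimate. Since $\beta\in\Ec$, the numbers $f(s(\Psi^jx^*))=g^{r(j+1)}(\beta)$ stay a fixed distance below $\beta$, which gives the second claim.
\end{proof}

\begin{lemma}\label{lem:upper}
Uniformly over $(\Gc_k)$-stopping indices $\varkappa\le Mn$, the probability that $\Omega_\e$ occurs and $(\varkappa,\varkappa+(1+\delta)n]$ contains no reset tends to zero.
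\end{lemma}

\begin{proof}
The set $\Gamma_m=\{u\in\R:g^{rm}(u)=\frac14\}$ is an arithmetic progression with step $2^{-rm}$. Fix an integer $l$ and put $m=n-l$. Call $k$ \emph{aligned} if $\dist(s(x_k),\Gamma_m)\le D_2/L$. The constant $D_2$ is chosen below. Neither $D_2$ nor the constants $C$ depend on $l$; those that do are denoted by $C_l$.

\emph{Step 1: an aligned index is likely to be followed by a reset.} Suppose that $\Omega_\e$ occurs, $k\le2Mn$ is aligned, and none of $k,\dots,k+m-1$ is a reset. At these indices $f(s(x_j))=g^r(s(x_j))$. By~\eqref{eq:pseudo-orbit} and (b),
\[
\beta>g^r(s(x_{k+m-1}))\ge\frac14-\frac{C2^{rm}}L\Big(D_2+\sum_{j=0}^{m-1}2^{-rj}\xi_{k+j}\Big).
\]
Since $\beta<\frac14$, the expression in parentheses is at least $2^{rl}/C$. By~\eqref{eq:errors}, this has conditional probability at most $C2^{-rl}$ given $\Gc_k$.

\emph{Step 2: alignment occurs with positive probability.} We claim that there is $p_l>0$ such that, for small $\e$, on $\{x_k\in\Kmf\}$,
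\begin{equation}\label{eq:trial}
\Pp\{k\text{ or }k+1\text{ is a reset, or }k+2\text{ is aligned}\mid\Gc_k\}\ge p_l.
\end{equation}
We may assume that $k$ is not a reset. The step of $\Gamma_{m+1}$ is at most $C_l/L$, which is less than $n/L$ for small $\e$. By (d) and the intermediate value theorem, there is $h\in[0,C_l]$ such that the point $z'=x_k+he_1/L$ satisfies $s(\Psi z')\in\Gamma_{m+1}$. By (a), $\Psi z'\in\Kmf$.

Apply~\eqref{eq:errors}, then Lemma~\ref{lem:kick} at time $t_k$, and then Proposition~\ref{prop:tracking} at time $t_k+1$. With conditional probability at least some $p_l>0$, we have
\[
\xi_k\le D_0,\qquad|U(t_k+1)-Lz'|\le D_1,\qquad|z_{k+1}-\Phi^tz'|\le C/L,
\]
where $t=T(z_k)-1/L$ and $D_0,D_1$ do not depend on $l$. On this event, $|t-T(z')|\le C_l/L$. So $\Phi^tz'$ belongs to one of the two phases adjacent to $\Psi z'$, and $\Psi\Phi^tz'=\Psi^2z'$ exactly. Hence
\[
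|x_{k+2}-\Psi^2z'|\le C/L.
\]
Also, $|x_{k+1}-\Psi z'|\le C_l/L$. If $k+1$ is not a reset, this implies $f(s(\Psi z'))<\beta$, and so $s(\Psi^2z')=g^r(s(\Psi z'))\in\Gamma_m$. Thus $k+2$ is aligned, for a suitable $D_2$ independent of $l$. This proves~\eqref{eq:trial}.

The event in~\eqref{eq:trial} belongs to $\Gc_{k+2}$. Use it at $k=\varkappa+1,\varkappa+3,\dots,\varkappa+2N-1$, and apply Step 1 at the first aligned index after $\varkappa$. The upper limit of the probability in the lemma is at most $(1-p_l)^N+C2^{-rl}$. Let $N\to\infty$ and then $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:lower}, on $\Omega_\e$ there are at most $2M+1$ resets in $[0,Mn]$. Apply Lemma~\ref{lem:upper} at $0$ and at each of them. With probability tending to one, $[0,Mn]$ consists of an initial and a final piece, of length at most $2n$ each, and of blocks between consecutive resets, of length between $(1-\delta)n$ and $(1+\delta)n$. By Lemmas~\ref{lem:regularity} and~\ref{lem:lower}, for each such block and each $\omega$,
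\[
\sum_{k\in\text{block}}T_\omega(z_k)=\sum_{j=0}^{n-1}T_\omega(\Psi^jx^*)+O(\delta n)+o(n).
\]
By~\eqref{eq:occupation}, replacing $\int_{t_k}^{t_{k+1}}\varphi(\theta(t))\,dt$ by $L\sum_\omega T_\omega(z_k)\varphi(O_\omega)$ for all $k\le Mn$ causes a total absolute error of $o(nL)$ in the mean. By Lemma~\ref{lem:start}, $t_0\le CL$ with probability tending to one.

The deterministic time $S=MnLT_{\min}$ satisfies $S\le t_{Mn}$ on $\Omega_\e$. Therefore $S^{-1}\int_0^S\varphi(\theta(t))\,dt$ differs from the ratio in~\eqref{eq:general} by $O(\delta+1/M)$ plus a term tending to zero in probability. This time average is bounded, and by stationarity its expectation is $\int\varphi\,d\mu_\e$. Let $\e\downarrow0$, and then let $\delta\downarrow0$ and $M\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:robust}}\label{sec:robust}

The first two coordinates now serve as a clock with period about $4L$. Once per period, the other two are returned to a fixed position and then released toward an attracting heteroclinic cycle. The durations of their stays near its saddles grow geometrically, so the saddle that dominates depends on $L$.

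\subsection{The vector field}

For $\rho>1$, let $E^\rho$ be the planar field given by Lemma~\ref{lem:interpolation} with $A=1$, $\Lambda\ge6$, and velocities $(1,\rho)$, $(\rho,-1)$, $(-1,-\rho)$, $(-\rho,1)$ on $Q_1,\dots,Q_4$. We use hats for the last two coordinates, for example $\hat c=(c_3,c_4)$. With $\rho=1000$ and $c^*=(\frac12,0)$, define
\[
F^0(c)=\Big(E^3(c_1,c_2),\ \ 3(1-c_1)(c^*-\hat c)+\delta E^\rho(\hat c)\Big).
\]
We will show that if $\delta$ is small enough, then $\mu_\e$ diverges whenever $\|F-F^0\|_{C^1}<\delta^2$. Fix such an $F$. The constants $\kappa$ and $K$ are chosen for the planar field $E^3$ and the given $\sigma$, so they do not depend on $\delta$.

Condition (I) is clear. By~\eqref{eq:global-Lyapunov}, the function $-\log|\sin\theta_1\sin\theta_2|$ increases at a positive rate along the flow outside a small neighborhood of $\{c_1=c_2=0\}$, which we take to be one of its sublevel sets. In this neighborhood,
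\[
\operatorname{div}b=\sum_j\big((1-c_j^2)\partial_jF_j-c_jF_j\big)\ge2\Lambda-10>0.
\]
So the points whose forward orbits remain there form a null set. Thus (II) holds, and Lemma~\ref{lem:start} gives $\Pp\{t_*\le C_*L\}\to1$ with $C_*$ independent of $\delta$.

Write $u=\artanh c$ and $u^*=\artanh c^*$. On the invariant square $\{c_1=-1,\,c_2=1\}$, the field $\hat F$ is $C^1$-close to $6(c^*-\hat c)$. So the set $\{|\hat u|\le3\}$ is attracted to a hyperbolic sink at distance $O(\delta)$ from $c^*$. Within the face $\{c_2=1\}$, this point is a saddle with a single outgoing orbit $\gamma$.

We claim that $|\hat u|\to\infty$ along $\gamma$. While $c_1\le0$, a box $|\hat c-c^*|\le C\delta$ is forward invariant, so $\gamma$ stays in it. Since $\dot u_1\ge\frac12$, we have $1-c_1\le\delta^2$ after a further time $O(\log\delta^{-1})$. The term $3(1-c_1)(c^*-\hat c)$ never increases $|\hat u-u^*|$, so at that moment $\hat u=u^*+O(\delta\log\delta^{-1})$. Let $\hat H=\log\cosh u_3+\log\cosh u_4$. From then on, by~\eqref{eq:global-Lyapunov}, the derivative of $\hat H$ is at least $\delta/C-C\delta^2>0$ whenever $\hat H\ge\frac12\hat H(u^*)$. This proves the claim.

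\subsection{The clock and the release point}

Start the process from $\mu_\e$, and fix $M$ large compared with $C_*$. Let $\Phi$ be the planar semiflow of $E^3$, and let $z=(U_1,U_2)(t_*)/L$. After the first two, all phases of the orbit of $z$ have duration~$1$.

Apply Proposition~\ref{prop:tracking} to the first two coordinates, with $\eta=\delta^2$, on a sufficiently fine fixed grid of times. Between grid points, use that the coefficients in~\eqref{eq:U} are bounded. If $\delta$ is small enough, then for small $\e$, with probability at least $0.99$,
\begin{equation}\label{eq:clock}
\sup_{t\le M}\big|L^{-1}(U_1,U_2)(t_*+tL)-\Phi^tz\big|\le0.01.
\end{equation}
Also, $\chi=O(\e)$ where $|U_j|\le L/2$. By~\eqref{eq:U} and Doob's inequality, with probability tending to one,
\begin{equation}\label{eq:pathwise}
\Big|U_j(t')-U_j(t)-\int_t^{t'}F_j(c)\Big|\le\e^{1/3}\quad\text{whenever }|U_j|\le L/2\text{ on }[t,t']\subset[0,(C_*+M)L].
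\end{equation}
We work on these events and on $\{t_*\le C_*L\}$. Consider any complete turn with four phases of duration $1$; there are at least $M/4-3$ of them. Shift time so that its first two phases correspond to $[0,L]$ and $[L,2L]$.

On $[0,0.9L]$, we have $c_1=-1+o(1)$. So, for $j=3,4$, the velocity $F_j$ points toward zero and has magnitude at least $2$ when $|U_j|\ge2$. Apply~\eqref{eq:one-a}, after a reflection if necessary, up to the first time when $|U_j|\le2$, or $U_1>-0.01L$, or $t=0.9L$. We find that, outside an event of vanishing probability, $U_j$ enters $[-2,2]$ before time $0.9L$. We discard these events too, so that the remaining event has probability at least $0.98$.

Let $\varsigma$ be the first zero of $U_1$ in this turn. By~\eqref{eq:clock}, $|\varsigma-L|\le0.01L$, and $U_2\ge0.01L$ on $[0.9L,1.98L]$. As long as $c_1\le0$, the velocities $F_3,F_4$ point toward zero when the corresponding coordinate is outside $[-2,2]$. Thus $|\hat U|\le3$ on $[0.9L,\varsigma]$, by~\eqref{eq:pathwise}.

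It follows that, uniformly on our event, $(U_1,\hat U)(\varsigma+\cdot)$ converges locally uniformly to $\gamma$, parametrized so that $u_1(0)=0$. Indeed, by~\eqref{eq:pathwise}, any sequence of such paths with $\e\downarrow0$ has a subsequence converging to a complete orbit in $\{c_2=1\}$, with $u_1(0)=0$ and $|\hat u|\le3$ at negative times. Its $\alpha$-limit set is a compact invariant subset of $\{c_1=-1,\,c_2=1,\,|\hat u|\le3\}$. So this set is the sink, and the orbit is $\gamma$.

\subsection{The oscillation}

On $[\varsigma,1.98L]$, we have $F_1\ge\kappa$. By~\eqref{eq:pathwise}, $U_1$ grows until it reaches $L/4$, and by~\eqref{eq:clock} it then stays above $L/5$. So $U_1(t)\ge(\kappa(t-\varsigma)-1)\wedge L/5$. The outward velocity of $\hat U$ is $O(\delta)$, so $|\hat U|<L/2$ on this interval. Hence $\hat U$ is within $\e^{1/3}$ of a path $V$ satisfying
\[
\dot V=\bar F(\tanh V)+p(t),\qquad\bar F=\hat F(1,1,\cdot),\qquad|p(t)|\le Ce^{-\kappa(t-\varsigma)}+C\e^{1/100}.
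\]
The planar field $\bar F=\delta E^\rho+O(\delta^2)$ satisfies (I). From now on, constants may depend on $F$.

Suppose that $V$ crosses a coordinate axis at a large distance $D$ from the origin, when $t-\varsigma$ is large. By symmetry, let $V=(-D,0)$. By (I), the second coordinate exceeds any fixed constant after a bounded time. Then both coordinates increase at rates bounded below until the first is within a fixed constant of zero. The first coordinate reaches zero after a further bounded time. Thus the integral of $|\dot V-\bar F(-1,1)|$ over this passage is bounded independently of $D$ and $\e$. Therefore the distance $D_k$ at the $k$th crossing and the duration $\tau_k$ of the following passage satisfy
\begin{equation}\label{eq:recursion}
D_{k+1}=\rho_kD_k+O(1),\qquad\tau_k=D_k/\lambda_k+O(1),
\end{equation}
as long as the time $1.98L$ has not been reached. Here $\rho_k=\rho(1+O(\delta))$ and $\lambda_k=\delta(1+O(\delta))$ are deterministic $4$-periodic sequences, given by the values of $\bar F$ at the corners.

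The same description applies to $\gamma$, which therefore crosses the axes at distances $D_k^\gamma\to\infty$. Fix a large $k_1$, and number the crossings of $V$ to match those of $\gamma$ from $k_1$ on. By the convergence to $\gamma$, crossing $k_1$ occurs at time $\varsigma+O(1)$, and $D_{k_1}=D_{k_1}^\gamma+o(1)$. Define the deterministic numbers
\[
\bar\tau_k=\lambda_k^{-1}D_{k_1}^\gamma\prod_{i=k_1}^{k-1}\rho_i,\qquad k\ge k_1.
\]
They satisfy $\bar\tau_{k+1}\ge\rho\bar\tau_k/2$. The relative errors in~\eqref{eq:recursion} add up to $O(1/D^\gamma_{k_1})$. So, if $k_1$ is large enough, the $k$th passage takes time between $\bar\tau_k/2$ and $2\bar\tau_k$, unless it is interrupted at time $1.98L$.

Choose $\e_k$ so that $L=\bar\tau_k/2$. For $\e=\e_k$ and large $k$, the passages before the $k$th take total time at most $8L/(\rho-2)+O(1)<0.01L$. Hence the $k$th passage covers $[1.02L,1.98L]$. During this interval, except for time $o(L)$, the process is in any fixed neighborhood of a saddle $O^{(k)}$ with $\omega_1=\omega_2=1$. As $k$ grows, $O^{(k)}$ runs cyclically through all four such saddles. Moreover, by~\eqref{eq:clock}, $c_1\le0$ for time at least $1.9L$ in each turn.

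Now average over $[0,(C_*+M)L]$ in the original time and use stationarity. Since $M$ is large, for every fixed $h>0$ and all large $k$,
\[
\mu_{\e_k}\{\dist(\theta,O^{(k)})\le h\}\ge0.98\cdot0.95\cdot\frac{M/4-3}{M+C_*}\ge0.22,\qquad\mu_{\e_k}\{c_1\le0\}\ge0.4.
\]
If $\mu_\e$ had a limit, it would give mass at least $0.22$ to each of four points with $c_1=1$, and mass at least $0.4$ to $\{c_1\le0\}$. This is impossible, and the theorem is proved.\qed

\end{document}
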